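# The Cameron–Martin theorem for SLE welding measures via Möbius invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan proved that, for $\kappa\in(0,4]$, the SLE$_\kappa$ welding law is equivalent to its image under $h\mapsto\psi^{-1}\circ h\circ\varphi$ if $\varphi$ and $\psi$ are Weil–Petersson, and singular to it otherwise. We give a short proof, including the formula for the density and its moment bounds. Modulo Möbius maps on the left, the welding law is dominated by a finite measure that is invariant under Möbius maps on the right. Singularity follows from this symmetry and the Grunsky inequality. No Gaussian multiplicative chaos is used, and $\kappa=4$ needs no separate argument.

## 1 Introduction

Which deterministic circle homeomorphisms can be composed with an SLE welding without changing its null sets? Fan [Fan26] showed that they form the Weil–Petersson group, and that all other maps make the law singular. We reprove that theorem in full. The main change is in the singularity statement, which we obtain from a symmetry of the law without any multiscale estimates.

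### 1.1 Background

The SLE loop measure was constructed for general $\kappa$ by Zhan [Zha21]. Fan and Sung [FS25] proved Weil–Petersson quasi-invariance of its welding for $\kappa<4$. Baverez and Jego [BJ25] found the density for analytic maps, building on the infinitesimal restriction formulas of [BJ24, GQW24]. Cai [Cai26] treated finite products of Fourier flows. Cho, Healey and Yum [CHY26] computed the relative entropy, which gives another proof of quasi-invariance.

To our knowledge, the only earlier proof of singularity is that of [Fan26]. It compares the welding with a Gaussian multiplicative chaos model, using quantum wedges at $\kappa=4$. It then treats three regularity classes through statistics of adjacent arcs.

### 1.2 The welding law and the main theorem

We write composition as juxtaposition, and put $R_\varphi(h)=h\varphi$ and $r_t(z)=e^{it}z$. The groups $\text{Möb}\subset\mathrm{WP}\subset\mathrm{QS}$ consist of the Möbius, Weil–Petersson and quasisymmetric elements of $\mathrm{Homeo}_+(\mathbb S^1)$.

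A *welding pair* for $h$ consists of conformal maps $f,g$ from $\mathbb D,\mathbb D^*$ onto the two sides of a Jordan curve, with $h=g^{-1}f$ on $\mathbb S^1$. Let $\mathcal W$ be the set of $h$ that have exactly one pair up to $\mathrm{PSL}_2(\mathbb C)$. For $h\in\mathcal W$, take $f(0)=0$ and $g(\infty)=\infty$, and set $K(h)=\log|g'(\infty)/f'(0)|$. The Grunsky matrix $G_h$ is defined by
$$
\partial_z\partial_w\log\frac{f(z)-f(w)}{z-w}=-\sum_{m,n\ge1}\sqrt{mn}\,(G_h)_{mn}z^{m-1}w^{n-1}. \tag{1.1}
$$

Fix $\kappa\in(0,4]$, let $M$ be the SLE$_\kappa$ loop measure, and put $c=25+6(2/\sqrt\kappa-\sqrt\kappa/2)^2$. On loops separating $0$ from $\infty$, $M$ is a multiple of $ds$ times a probability measure on shapes, where $s=\log|f'(0)|$. Sample a shape, take $f'(0)=1$, and precompose $g$ with an independent uniform rotation. The law $P$ of $h=g^{-1}f$ is the *SLE welding law*, and $E$ is its expectation.

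For $\varphi\in\mathrm{WP}$, the matrix $A=G_\varphi$ is Hilbert–Schmidt and $\|A\|<1$. The *relative action* is
$$
\begin{aligned}
\mathscr I(\varphi,h)={}&-\frac c2\log\det(1-A^*A)+2\big[K(h\varphi^{-1})-K(h)\big]\\
&+c\operatorname{Re}\big[\log{\det}_2(1-\bar AG_h)-\operatorname{tr}(\bar AG_h)\big].
\end{aligned}\tag{1.2}
$$
Here $\log\det_2(1-L)=-\sum_{j\ge2}\operatorname{tr}(L^j)/j$, and the last trace is defined in $L^2(P)$ by Lemma 2.4. For analytic $\varphi$, the second line equals $c\log|\det(1-\bar AG_h)|$. In [Fan26] the action is introduced as the $L^2$ limit of the analytic actions along radial cutoffs. Proposition 5.3 identifies that limit with (1.2).

**Theorem 1.1** (Cameron–Martin theorem [Fan26]). *Let $\varphi,\psi\in\mathrm{Homeo}_+(\mathbb S^1)$ and $T_{\psi,\varphi}(h)=\psi^{-1}h\varphi$.*

*(i) If $\varphi,\psi\in\mathrm{WP}$, then $(T_{\psi,\varphi})_*P$ is equivalent to $P$, with density*
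$$
\rho_{\psi,\varphi}(h)=\exp\{-\mathscr I(\varphi,h)-\mathscr I(\psi,\varphi h^{-1})\}.
$$
*Moreover, $E[\rho_{\psi,\varphi}^{1+\varepsilon}+\rho_{\psi,\varphi}^{-\varepsilon}]<\infty$ for some $\varepsilon>0$ depending on the pair.*

*(ii) For every other pair, $(T_{\psi,\varphi})_*P\perp P$.*

### 1.3 Singularity from Möbius invariance

The infinite measure $e^{2K}P$ is Möbius invariant [BJ25]. We show that its quotient by the left action of Möb has finite mass. This gives a probability measure $\tilde P$ invariant under the right action, and two statistics then suffice.

Under $\tilde P$, the law of the cross-ratio of four image points depends only on the cross-ratio of the four source points. This detects every $\varphi\notin\mathrm{QS}$.

Invariance also forces $\tilde E|\operatorname{tr}(BG_h)|^2\le\|B\|_2^2$, where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. If $\varphi\in\mathrm{QS}\setminus\mathrm{WP}$, there are $B_n$ with $\|B_n\|_2\to0$ and $\operatorname{tr}(B_nG_\varphi)=1$. For a suitable choice, $\operatorname{tr}(B_nG_h)$ tends to $0$ while $\operatorname{tr}(B_nG_{h\varphi})$ tends weakly to $1$. The error term is controlled on the holomorphic discs $\zeta\mapsto f(\zeta\,\cdot)/\zeta$, which [CHY26] uses to compute the entropy.

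### 1.4 Pairs of maps and densities

We pass to pairs by conjugating and averaging rotations. Both devices come from [Fan26]. Our one-sided estimate is quantitative, so no Baire category argument is needed.

For part (i), we keep the $\det_2$ regularization and the radial cutoffs of [Fan26], as well as its idea of rescaling the Beltrami coefficient. We let the scaling factor be complex. Harnack's inequality and the variance bound above then replace the resolvent identities and estimates of that paper. The density for smooth maps is essentially that of [BJ25]. We derive it from a single Schiffer variation, so that no result on the welding law is assumed.

## 2 The invariant law and a Grunsky estimate

This section lists the inputs, constructs $\tilde P$, and proves the variance bound used in both parts of the theorem.

### 2.1 Inputs on the loop measure

Sections 2–4 use three facts about $M$.

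- **(L1)** $M$ is invariant under $\mathrm{PSL}_2(\mathbb C)$ [Zha21, Theorem 4.2] and under $\iota(z)=1/\bar z$ [GQW24, Lemma 2.6].
- **(L2)** Almost every loop is a conformally removable Jordan curve [RS05, JS00, KMS22]. Its weldings therefore lie in $\mathcal W$.
- **(L3)** The loops in $\overline B(0,3)$ of diameter at least $1$ have finite mass.

The appendix deduces (L3) from results of Zhan. The following symmetries also appear in [Fan26].

**Lemma 2.1.** *$P$ is invariant under $h\mapsto hr_t$ and under $\jmath(h)=h^{-1}$.*

*Proof.* Since $M$ is rotation invariant, $P$ is unchanged if $f$ is also precomposed with an independent uniform rotation. This gives the first claim. The reflection $\iota$ replaces $(f,g)$ by $(\iota g\iota,\iota f\iota)$. Hence $ds\otimes P$ is invariant under $(s,h)\mapsto(-s-K(h),h^{-1})$. Integrating a test function in $s$ gives the second claim. ∎

### 2.2 Grunsky matrices under composition

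We use the following classical facts; see [Pom75], [NS95] and [TT06, Chapter II]. The matrix $G_h$ is symmetric, satisfies $\|G_h\|\le1$, and depends only on the class $[h]=\text{Möb}\circ h$. We have $\mathrm{QS}\subset\mathcal W$, and a quasisymmetric $\varphi$ is in WP if and only if $G_\varphi$ is Hilbert–Schmidt.

For $\varphi\in\mathrm{QS}$, the operator $C_\varphi u=u\circ\varphi$ is bounded on $H^{1/2}(\mathbb S^1)/\mathbb C$. In the bases $e_n=z^n/\sqrt n$ and $\bar e_n$, $n\ge1$,
$$
C_\varphi=\begin{pmatrix}a&b\\ \bar b&\bar a\end{pmatrix},\qquad
C_\varphi^{-1}=\begin{pmatrix}a^*&-b^T\\ -b^*&a^T\end{pmatrix},\qquad G_\varphi=b\bar a^{-1}.
$$
In particular $\|a^{-1}\|\le1$. Put $U=(a^*)^{-1}$ and $X=X_\varphi=\bar a^{-1}\bar b$. The displayed formulas give
$$
X=\bar a^{-1}\overline{G_\varphi}\,a,\qquad 1-XX^*=(1+b^*b)^{-1},\qquad X_{\varphi^{-1}}=-\overline{G_\varphi}. \tag{2.1}
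$$
Thus $\|X\|<1$. Let $D_\zeta=\operatorname{diag}(\zeta^n)_{n\ge1}$. By (1.1), the Grunsky matrix of $f(\zeta\,\cdot)$ is $D_\zeta G_hD_\zeta$.

We also use quasiconformal surgery. Let $\omega:\mathbb D\to\mathbb D$ be a quasiconformal extension of $\varphi$, with Beltrami coefficient $\mu$. Let $W$ solve the Beltrami equation with coefficient $f_*\mu$ on $f(\mathbb D)$ and $0$ elsewhere. Then
$$
(Wf\omega^{-1},\,Wg)\quad\text{is a welding pair for }h\varphi^{-1}. \tag{2.2}
$$
Surgery with $\omega^{-1}$ undoes this operation, so right composition by QS preserves $\mathcal W$.

**Lemma 2.2.** *For $h\in\mathcal W$ and $\varphi\in\mathrm{QS}$,*
$$
G_{h\varphi}=(aG_h+b)(\bar bG_h+\bar a)^{-1}=G_\varphi+UG_h(1+XG_h)^{-1}U^T. \tag{2.3}
$$

*Proof.* The two expressions agree because $a-G_\varphi\bar b=U$. For $h\in\mathrm{QS}$, the formula follows from $C_{h\varphi}=C_\varphi C_h$.

In general, as in [Fan26], apply it to the analytic weldings $h_r$ with inner maps $f(r\,\cdot)$, and let $r\uparrow1$. Then $G_{h_r}=D_rG_hD_r\to G_h$ strongly, so the right side converges strongly. For the left side, perform the surgery with a $C^1$ extension of $\varphi^{-1}$. The transported coefficients converge pointwise, with a common bound below $1$. The normalized solutions therefore converge uniformly, and $G_{h_r\varphi}\to G_{h\varphi}$ entrywise. ∎

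### 2.3 A Möbius-invariant probability measure

**Proposition 2.3.** *There is a probability measure $\tilde P$ on $\{[h]:h\in\mathcal W\}$, invariant under right composition by Möb, with the following properties.*

*(a) The law of $[h]$ under $P$ is at most a constant times $\tilde P$.*

*(b) There is $C>0$ such that $E[e^{2K}\Phi]=C\,\tilde E\int_{\text{Möb}}\Phi(\mathsf nh)\,d\mathsf n$ for all $\Phi\ge0$, where $d\mathsf n$ is Haar measure.*

*Proof.* Regard $M$ as a measure on Jordan domains $\Omega$, counting both sides of each loop. The conformal maps $F:\mathbb D\to\Omega$ form a copy of Möb. Its Haar measure is $|\lambda|^{-2}d^2p\,d\theta$, where $p=F(0)$, $\lambda=F'(0)$ and $\theta=\arg\lambda$. Integrating over $\Omega$ gives a measure $\mathbf M$ on maps $F$. It is invariant under $\mathrm{PSL}_2(\mathbb C)$ on the left and under Möb on the right.

Each $F$ factors uniquely as $\mathsf m\circ f$, with $\mathsf m\in\mathrm{PSL}_2(\mathbb C)$ and $f$ meromorphic of the form
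$$
f(z)=z+\sigma z^3+\cdots. \tag{2.4}
$$
By (L2), $f$ and $[h]$ determine each other.

Since $1/f=1/z+O(z)$ is univalent, the curve $1/f(\mathbb S^1)$ lies in $\overline B(0,2)$ and has diameter at least $2$ [Pom75]. Let $O$ be a small neighbourhood of $\xi\mapsto1/\xi$ in $\mathrm{PSL}_2(\mathbb C)$. If $\mathsf m\in O$, then $\partial\Omega$ is a loop as in (L3) and $|p|>4$. The domain $\Omega$ then contains $\{|\xi|>3\}$, so $\{|p|>4\}$ has bounded hyperbolic area in $\Omega$. Hence $\mathbf M\{\mathsf m\in O\}<\infty$.

By uniqueness of Haar measure, $\mathbf M$ is a multiple of $d\mathsf m\otimes\tilde P(df)$ for some probability measure $\tilde P$. Right composition by an element of Möb multiplies $\mathsf m$ on the right by a map depending only on $f$. Since $\mathrm{PSL}_2(\mathbb C)$ is unimodular, $\tilde P$ is invariant.

In the coordinates $\mathsf m(\xi)=p+\lambda\xi/(1-\beta\xi)$, we have $d\mathsf m=|\lambda|^{-4}d^2p\,d^2\lambda\,d^2\beta$. By translation invariance we may disintegrate at $p=0$:
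$$
\mathbf 1_{0\in\Omega}\,M(d\Omega)\,d\theta=C\,\frac{d^2\lambda}{|\lambda|^2}\,d^2\beta\,\tilde P(df),\qquad F=\frac{\lambda f}{1-\beta f}. \tag{2.5}
$$
As $1/F=(1/f-\beta)/\lambda$, the loop separates $0$ from $\infty$ exactly when $\beta$ lies in the bounded domain $\Delta_f$ enclosed by $1/f(\mathbb S^1)$. Under $P$, the law of $(f,\beta)$ is thus proportional to $\mathbf 1_{\Delta_f}(\beta)\,d^2\beta\,\tilde P(df)$. Since $\Delta_f\subset B(0,2)$, this proves (a).

Given $(f,\beta)$, the welding is $\tilde g^{-1}\circ(1/f)$, where $\tilde g:\mathbb D^*\to\Delta_f$ is conformal, sends $\infty$ to $\beta$, and has a uniform angle. The conformal radius of $\Delta_f$ at $\beta$ is $e^{-K(h)}$. So $e^{2K}d^2\beta$ times the uniform angle is Haar measure on the maps $\tilde g$, which proves (b). ∎

### 2.4 The variance of a linear Grunsky statistic

The next proof uses the usual raising operator for the holomorphic discrete series of $\mathrm{SL}_2(\mathbb R)$.

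**Lemma 2.4.** *For every trace-class $B$,*
$$
\tilde E\,|\operatorname{tr}(BG_h)|^2\le\|B\|_2^2 .
$$
*Consequently $B\mapsto\operatorname{tr}(BG_h)$ extends continuously to Hilbert–Schmidt $B$, with values in $L^2(P)$.*

*Proof.* Since $\|G_h\|\le1$, it suffices to treat finitely supported $B$. Let $V_N$ be the space of matrices supported on $m+n=N$. Rotation by $t$ multiplies $(G_h)_{mn}$ by $e^{i(m+n)t}$, so entries with different $m+n$ are orthogonal in $L^2(\tilde P)$. Therefore
$$
\tilde E\big[\operatorname{tr}(BG_h)\overline{\operatorname{tr}(B'G_h)}\big]=\langle\Gamma B,B'\rangle,
$$
where $\Gamma\ge0$ preserves each $V_N$. We must show that its eigenvalues are at most $1$.

For $\mathsf n\in\text{Möb}$, the block $b$ vanishes, $a$ is unitary, and $G_{h\mathsf n}=aG_ha^T$. The form above is thus invariant under $a^T\otimes a^T$. Let $Se_n=\sqrt{n(n+1)}\,e_{n+1}$. Along the Möbius flow of $(\tau z^2-\bar\tau)\partial_z$, the vector $a^Te_n$ has derivative $(\tau S^*-\bar\tau S)e_n$ in $\ell^2$ at time $0$. We may differentiate the invariance, again because $\|G_h\|\le1$. As $\tau\in\mathbb C$ is arbitrary, $\Gamma$ commutes with
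$$
L=S\otimes1+1\otimes S:V_N\to V_{N+1}.
$$
This map is injective, since $L^*L-LL^*=2N$ on $V_N$.

An eigenvalue $x$ of $\Gamma$ on $V_N$ therefore recurs on every later space. For $N'\ge N$, this gives
$$
(N'-N+1)\,x\le\sum_{j\le N'}\operatorname{tr}(\Gamma|_{V_j})=\sum_{m+n\le N'}\tilde E|(G_h)_{mn}|^2\le\sum_{n\le N'}\tilde E\|G_he_n\|^2\le N'.
$$
Letting $N'\to\infty$ yields $x\le1$. The last assertion follows from Proposition 2.3(a). ∎

## 3 One-sided singularity

We prove that $(R_\varphi)_*\tilde P\perp\tilde P$ whenever $\varphi\notin\mathrm{WP}$. The argument applies to any Möbius-invariant probability measure on $\{[h]:h\in\mathcal W\}$.

The *overlap* of two finite measures is the total mass of their minimum. It vanishes exactly when they are singular, and it does not decrease under pushforward.

### 3.1 Cross-ratios and quasisymmetry

**Proposition 3.1.** *If $\tilde P$ and $(R_\varphi)_*\tilde P$ have overlap at least $\delta>0$, then $\varphi$ has a quasiconformal extension with dilatation bounded in terms of $\delta$.*

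*Proof.* For a positively ordered quadruple $q$ on the circle, put
$$
\operatorname{cr}(q)=\log\frac{|z_1-z_2|\,|z_3-z_4|}{|z_2-z_3|\,|z_4-z_1|}.
$$
Two quadruples are Möbius equivalent exactly when these numbers agree. Hence $\operatorname{cr}(hq)$ is a function of $[h]$, and its law under $\tilde P$ depends only on $x=\operatorname{cr}(q)$. Call this law $\pi_x$.

We can let $x\to\pm\infty$ by fixing three points and moving the fourth towards a neighbour. Then $\operatorname{cr}(hq)\to\pm\infty$ for every homeomorphism $h$. So there is $x_\delta$ such that $\pi_0$ and $\pi_x$ have overlap less than $\delta$ when $|x|>x_\delta$.

If $\operatorname{cr}(q)=0$, the statistic $\operatorname{cr}(hq)$ has law $\pi_0$ under $\tilde P$ and law $\pi_{\operatorname{cr}(\varphi q)}$ under $(R_\varphi)_*\tilde P$. Thus $|\operatorname{cr}(\varphi q)|\le x_\delta$ for all such $q$. In half-plane coordinates in which $\varphi$ fixes $\infty$, the quadruples $(y-t,y,y+t,\infty)$ give the Beurling–Ahlfors condition with constant $e^{x_\delta}$. The extension theorem of [BA56] concludes the proof. ∎

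### 3.2 Grunsky statistics and WP regularity

**Proposition 3.2.** *If $\varphi\in\mathrm{QS}\setminus\mathrm{WP}$, then $(R_\varphi)_*\tilde P\perp\tilde P$.*

*Proof.* For a bounded operator $Y$, define
$$
\|Y\|_{(n)}=\sup\{|\operatorname{tr}(BY)|:\operatorname{rank}B\le n,\ \|B\|_2\le1\}.
$$
This norm is unchanged by complex conjugation, and $\|VYV'\|_{(n)}\le\|V\|\,\|Y\|_{(n)}\|V'\|$. Since $G_\varphi$ is not Hilbert–Schmidt, $s_n=\|G_\varphi\|_{(n)}\to\infty$. Choose $B_n$ of rank at most $n$ with
$$
\operatorname{tr}(B_nG_\varphi)=1,\qquad\|B_n\|_2\le2/s_n.
$$
By Lemma 2.4, $Y_n(h)=\operatorname{tr}(B_nG_h)$ tends to $0$ in $L^2(\tilde P)$. By (2.3),
$$
\begin{aligned}
Y_n(h\varphi)&=1+\operatorname{tr}(U^TB_nU\,G_h)-\mathcal R_n(G_h),\\
\mathcal R_n(Z)&=\operatorname{tr}\big(B_nUZXZ(1+XZ)^{-1}U^T\big).
\end{aligned}\tag{3.1}
$$
The linear term also tends to $0$ in $L^2(\tilde P)$.

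By (2.1), $\|X\|_{(n)}\le C_\varphi s_n$. For every contraction $Z$, we therefore have the two bounds
$$
|\mathcal R_n(Z)|\le C_\varphi\|B_n\|_2\|X\|_{(n)}\le C'_\varphi,\qquad
|\mathcal R_n(Z)|\le C_\varphi\|B_n\|_2\|Z\|_2 .
$$
Fix $h$. The functions $\zeta\mapsto\mathcal R_n(D_\zeta G_hD_\zeta)$ are holomorphic in $\mathbb D$. They are continuous on $\overline{\mathbb D}$, because $D_\zeta$ is strongly continuous and $B_n$ has finite rank. By the first bound, they are uniformly bounded. By the second, they tend to $0$ in $\mathbb D$, where $D_\zeta$ is Hilbert–Schmidt. Their Taylor coefficients thus tend to $0$, so their boundary values $t\mapsto\mathcal R_n(G_{hr_t})$ tend weakly to $0$ in $L^2(dt)$.

For bounded measurable $w$, rotation invariance and dominated convergence now give
$$
\tilde E[w\,\mathcal R_n(G_h)]=\tilde E\int_0^{2\pi}w(hr_t)\,\mathcal R_n(G_{hr_t})\,\frac{dt}{2\pi}\longrightarrow0. \tag{3.2}
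$$

Let $\nu$ be the minimum of $\tilde P$ and $(R_\varphi)_*\tilde P$. Since $\nu\le\tilde P$, we have $\int Y_n\,d\nu\to0$. On the other hand, $\nu=(R_\varphi)_*(w\tilde P)$ with $0\le w\le1$. By (3.1) and (3.2), $\int Y_n\,d\nu=\tilde E[w\,Y_n(h\varphi)]\to\tilde E[w]$. Hence $\nu=0$. ∎

## 4 Conjugated rotations and two-sided singularity

The transformed law is invariant under a conjugate of the rotation group, whatever the map on the left is. We apply Section 3 to that group.

*Proof of Theorem 1.1(ii).* Suppose that $Q=(T_{\psi,\varphi})_*P$ is not singular to $P$. We show that $\varphi\in\mathrm{WP}$. The same then holds for $\psi$, by Lemma 2.1 and the identity $\jmath\,T_{\psi,\varphi}\,\jmath=T_{\varphi,\psi}$.

Put $\gamma_t=\varphi^{-1}r_t\varphi$. By Lemma 2.1, $Q$ is invariant under $R_{\gamma_t}$. Write the nonzero minimum of $P$ and $Q$ as $\nu=wQ$. Approximating $w$ by bounded continuous functions shows that $w(\cdot\,\gamma_{-t})\to w$ in $L^1(Q)$ as $t\to0$. For small $t$, the overlap of $\nu$ and $(R_{\gamma_t})_*\nu$ is therefore at least half the mass of $\nu$.

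Since $\nu\le P$, Proposition 2.3(a) bounds the overlap of $\tilde P$ and $(R_{\gamma_t})_*\tilde P$ from below, uniformly for small $t$. By Propositions 3.1 and 3.2, these $\gamma_t$ lie in WP and have extensions of uniformly bounded dilatation. The group law extends both properties to all $t\in[0,2\pi]$.

The family $(\gamma_t)$ is compact in $\mathrm{Homeo}_+(\mathbb S^1)$, so these extensions keep the image of $0$ in a compact subset of $\mathbb D$. The family is thus uniformly quasisymmetric: $|\gamma_t(I)|\le C|\gamma_t(I')|$ for adjacent arcs $I,I'$ of equal length. Averaging a measure over rotations gives a multiple of arc length, so
$$
\frac1{2\pi}\int_0^{2\pi}|\gamma_t(I)|\,dt=\frac1{2\pi}\int_0^{2\pi}\big|\varphi^{-1}(r_t\varphi(I))\big|\,dt=|\varphi(I)|.
$$
It follows that $\varphi\in\mathrm{QS}$.

Let $\chi=\varphi^{-1}$. Then $\chi r_t=\gamma_t\chi$, and $G_{\gamma_t}$ is Hilbert–Schmidt. By (2.3), so is $G_{\chi r_t}-G_\chi$. In other words,
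$$
\sum_{m,n}|e^{i(m+n)t}-1|^2\,|(G_\chi)_{mn}|^2<\infty\qquad\text{for every }t.
$$
We finish as in the Denjoy–Lusin theorem. The sum is bounded on some set $J$ of positive measure. The integrals $\int_J|e^{iNt}-1|^2dt$, $N\ge2$, are positive and tend to $2|J|$. Integrating over $J$ gives $\|G_\chi\|_2<\infty$. Thus $\chi$, and hence $\varphi$, is in WP. ∎

## 5 Radon–Nikodym derivatives in the WP directions

We first show that smooth maps change $\tilde P$ by a power of a determinant. Proposition 2.3(b) transfers this to $P$. We then pass to WP maps and to pairs.

This section needs one more input, conformal restriction. Let $J_\tau(\xi)=\xi+\tau/\xi$. If $\Omega$ contains a fixed disc about $0$ and $\tau$ is small, let $\Omega_\tau$ be the complement of $J_\tau(\widehat{\mathbb C}\setminus\Omega)$. Write $\mathcal S$ for the Schwarzian derivative.

- **(L4)** On domains containing a fixed disc about $0$, the map $\Omega\mapsto\Omega_\tau$ pushes $e^{-\Lambda_\tau}M$ forward to the restriction of $M$ to its image. Here $|\Lambda_\tau|\le C|\tau|$ uniformly and, for conformal $F:\mathbb D\to\Omega$,
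$$
\frac d{dt}\Big|_{t=0}\Lambda_{t\tau}(\Omega)=\frac{26-c}{6}\operatorname{Re}\big[\tau\,\mathcal S(F^{-1})(0)\big].
$$

This is [GQW24, Lemma 2.2 and Proposition 3.1]; see also [BJ24, Theorem 4.1]. The number $26-c$ is the central charge of SLE$_\kappa$. The uniform bound follows by integrating the variation formula of [GQW24], since $|\mathcal S(F^{-1})(\xi)|\le 6\operatorname{dist}(\xi,\partial\Omega)^{-2}$.

### 5.1 The determinant cocycle

Let $\chi$ be a smooth circle diffeomorphism, with blocks $a,b$. Integration by parts in the Fourier integrals shows that the entries of $b$ decay faster than any power. The same holds for their derivatives along a smooth path of diffeomorphisms. In particular, $b$ is trace class.

Put $\Theta(h,\chi)=\bar bG_h+\bar a$ and
$$
\ell(h,\chi)=\tfrac12\log\det(\Theta^*\Theta)=-\tfrac12\log\det(1-X_\chi X_\chi^*)+\log|\det(1+X_\chi G_h)|.
$$
This is the classical automorphy factor of the Siegel disc; compare [Seg81]. It is bounded in $h$ and vanishes for $\chi\in\text{Möb}$. By (2.3), $\Theta(h,\chi\chi')=\Theta(h\chi,\chi')\Theta(h,\chi)$. The determinant $\det(\Theta^*\Theta)$ is multiplicative in $\Theta$, so
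$$
\ell(h,\chi\chi')=\ell(h,\chi)+\ell(h\chi,\chi'). \tag{5.1}
$$
For smooth $\varphi$, (2.1) turns (1.2) into
$$
\mathscr I(\varphi,h)=c\,\ell(h,\varphi^{-1})+2[K(h\varphi^{-1})-K(h)]. \tag{5.2}
$$

Let $\chi_t$ be a smooth path starting at the identity with velocity $v$. Since $a_t^{-1}\to1$ strongly, $X_{\chi_t}=t\dot{\bar b}+o(t)$ in trace norm. Hence
$$
\ell(h,\chi_t)=t\,\dot\ell_v(h)+o(t),\qquad\dot\ell_v(h)=\operatorname{Re}\operatorname{tr}(\dot{\bar b}\,G_h).
$$
Also $|\ell(h,\chi_t)|\le C|t|$ for small $t$, where $C$ depends only on bounds for finitely many derivatives of the path.

Extend $\dot\ell_v$ complex-linearly in $v$. For $m+n=N$, the field $z^{1-N}\partial_z$ sends $e_n$ to $\sqrt{mn}\,\bar e_m$. On the diagonal, the left side of (1.1) is $\mathcal Sf/6$. Therefore
$$
\dot\ell_{z^{1-N}\partial_z}=\frac12\sum_{m+n=N}\sqrt{mn}\,(G_h)_{mn}=-\frac1{12}[z^{N-2}]\,\mathcal Sf\qquad(N\ge2). \tag{5.3}
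$$

Let $\mathcal T$ be the algebra of smooth functions of finitely many variables $\ell(\cdot,\chi)$. By (5.3), it generates the $\sigma$-field of $[h]$. By (5.1),
$$
\ell(h\chi',\chi)=\ell(h,\chi'\chi)-\ell(h,\chi')=\ell(h,\chi)+\ell(h\chi,\chi^{-1}\chi'\chi)-\ell(h,\chi').
$$
The first equality shows that $\mathcal T$ is stable under right composition by smooth maps. The second shows that each $\Phi\in\mathcal T$ has a derivative $\partial_v\Phi(h)=\frac d{dt}\big|_0\Phi(h\chi_t)$, with uniformly bounded difference quotients. This derivative is linear and continuous in $v\in C^\infty$, and we extend it complex-linearly as well.

### 5.2 A Schiffer variation and the smooth density

**Lemma 5.1.** *For $\Phi\in\mathcal T$ and every smooth vector field $v$,*
$$
\tilde E[\partial_v\Phi]=c\,\tilde E[\dot\ell_v\,\Phi]. \tag{5.4}
$$

*Proof.* We first reduce to one field. The complex vector fields satisfying (5.4) for all $\Phi$ form a closed subspace, stable under conjugation. By (5.1) and the invariance of $\tilde P$, this subspace contains $\partial_z,z\partial_z,z^2\partial_z$ and is invariant under Möb. It is therefore stable under brackets with $\partial_z$. Starting from $z^{-1}\partial_z$, such brackets and conjugation produce all the other Fourier modes. So it suffices to treat $v=-z^{-1}\partial_z$. For this field $\dot\ell_v=\sigma/2$, with $\sigma$ as in (2.4).

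Sample $F$ from (2.5), and let $F_\tau:\mathbb D\to\Omega_\tau$ be conformal with $F_\tau(0)=0$. Near the circle,
$$
F_\tau=J_\tau\circ F\circ\chi_\tau
$$
for an analytic diffeomorphism $\chi_\tau$, and the welding class of $F_\tau$ is $[h\chi_\tau]$. Fix the free rotation by requiring that $\chi_\tau$ have mean angular displacement zero. This rule commutes with rotations of $\mathbb D$, so (L4) also holds for $F\mapsto F_\tau$ and the measure (2.5).

Let $(\lambda,\beta)$ range over a compact subset of $\mathbb C^*\times\mathbb C$. Then $\Omega$ contains a fixed disc $B(0,2r)$. Extend $J_\tau$ to $B(0,r)$ by $\xi+\tau\bar\xi/r^2$. This extends $\chi_\tau^{-1}$ quasiconformally, with a coefficient that is linear in $\tau$ and supported in $|z|\le1/2$. By [AB60], $\chi_\tau$ is smooth in $\tau$, uniformly in $F$.

Expand
$$
\frac{\lambda^2}{FF'}=\frac{(1-\beta f)^3}{ff'}=\frac1z-3\beta+q_1z+q_2z^2+\cdots.
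$$
At $\beta=0$ we have $q_1=-4\sigma$ and $\partial_\beta q_2=9\sigma$.

The first-order variations in $\tau$ satisfy $\dot F/F'=\tau/(FF')+\dot\chi$. The left side is holomorphic in $\mathbb D$ and vanishes at $0$, while $\dot\chi$ is tangent to the circle and has no rotation part. These conditions force
$$
\begin{aligned}
\dot\chi&=-\tau\lambda^{-2}(z^{-1}-3\beta)+\bar\tau\bar\lambda^{-2}(z^3-3\bar\beta z^2),\\
\dot F/F'&=\tau\lambda^{-2}(q_1z+q_2z^2+\cdots)+\bar\tau\bar\lambda^{-2}(z^3-3\bar\beta z^2).
\end{aligned}
$$
Thus the Wirtinger derivative $\partial_\tau$ at $\tau=0$ acts on $\Phi$ as $\partial_u$, where $u=-\lambda^{-2}(z^{-1}-3\beta)\partial_z$. Since $F=\lambda(z+\beta z^2+\cdots)$, it acts on functions of $(\lambda,\beta)$ as
$$
V=\lambda^{-2}\big[q_1\lambda\partial_\lambda+(q_2+\beta q_1)\partial_\beta-3\beta\,\partial_{\bar\beta}\big].
$$
At $(\lambda,\beta)=(1,0)$, the divergence of $V$ for $|\lambda|^{-2}d^2\lambda\,d^2\beta$ is
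$$
-2q_1+\partial_\beta q_2+q_1=13\sigma.
$$

Let $\alpha(\lambda,\beta)$ be smooth and compactly supported. Apply (L4) to $\alpha\Phi$ and differentiate in $\tau$. As $\mathcal S(F^{-1})(0)=-6\sigma\lambda^{-2}$, we get
$$
\int(\alpha\,\partial_u\Phi+\Phi\,V\alpha)=-\frac{26-c}2\int\lambda^{-2}\sigma\,\alpha\,\Phi,
$$
where both integrals are against (2.5). Integrate by parts in $(\lambda,\beta)$, and let $\alpha$ concentrate at $(1,0)$, where $u=v$. The result is
$$
\tilde E[\partial_v\Phi]=\Big(13-\frac{26-c}2\Big)\tilde E[\sigma\Phi]=\frac c2\,\tilde E[\sigma\Phi].\qquad∎
$$

**Proposition 5.2.** *For smooth $\varphi$, we have $(R_\varphi)_*P=e^{-\mathscr I(\varphi,\cdot)}P$.*

*Proof.* Join the identity to $\chi=\varphi^{-1}$ by a smooth path $\chi_t$. For $\Phi\in\mathcal T$, put $\Phi_t(h)=e^{-c\ell(h,\chi_t)}\Phi(h\chi_t)$, which is again in $\mathcal T$. Let $v_t$ be the velocity of $s\mapsto\chi_{t+s}\chi_t^{-1}$ at $s=0$. By (5.1),
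$$
\partial_t\Phi_t=\partial_{v_t}\Phi_t-c\,\dot\ell_{v_t}\Phi_t.
$$
Lemma 5.1 shows that $\tilde E[\Phi_t]$ is constant. Hence
$$
\tilde E\big[e^{-c\ell(h,\chi)}\Phi(h\chi)\big]=\tilde E[\Phi].
$$
This extends to all measurable $\Phi\ge0$ by a monotone class argument. Left and right composition commute, so Proposition 2.3(b) gives the same identity for the measure $e^{2K}P$. Replace $\Phi$ by $e^{-2K}\Phi(\cdot\,\varphi)$ and use (5.2). ∎

### 5.3 Harnack's inequality and the WP limit

Let $\varphi\in\mathrm{WP}$. It has a quasiconformal extension $\omega$ whose coefficient $\mu$ satisfies
$$
k=\|\mu\|_\infty<1,\qquad\int_{\mathbb D}\frac{|\mu|^2\,d^2z}{(1-|z|^2)^2}<\infty;
$$
see [TT06, She18]. After a modification on a compact set, we may assume that $\omega(0)=0$ and that $\mu=0$ on a disc $|z|<r_0$. Fix any such extension.

Let $0\le\vartheta_j\le1$ be radial cutoffs with compact support in $\mathbb D$, eventually equal to $1$ on each compact set. Fix $\varrho>1$ with $\varrho k<1$. For complex $|t|\le\varrho$, let $\omega_{j,t}:\mathbb D\to\mathbb D$ have coefficient $t\vartheta_j\mu$, fix $0$, and send $1$ to $\varphi(1)$. Its boundary map $\varphi_{j,t}$ is analytic. The maps $\varphi_j=\varphi_{j,1}$ converge uniformly to $\varphi$.

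**Proposition 5.3.** *We have $\mathscr I(\varphi_j,\cdot)\to\mathscr I(\varphi,\cdot)$ in $L^2(P)$. The measure $(R_\varphi)_*P$ has density $\rho_\varphi=e^{-\mathscr I(\varphi,\cdot)}$, and $E[\rho_\varphi^{1+\varepsilon}+\rho_\varphi^{-\varepsilon}]<\infty$ for $\varepsilon=(\varrho-1)/2$.*

*Proof.* We first bound $A_{j,t}=G_{\varphi_{j,t}}$. Let $a,b$ be the blocks of $\varphi_{j,t}^{-1}$, and let $u$ be a holomorphic polynomial. The function $u\circ\omega_{j,t}^{-1}$ extends $u\circ\varphi_{j,t}^{-1}$, whose negative-frequency part is $\bar bu$. The harmonic extension minimizes the $L^2$ norm of $\bar\partial$. So (2.1) and a change of variables give
$$
\|\overline{A_{j,t}}\,u\|^2\le\|\bar bu\|^2\le\frac1\pi\int_{\mathbb D}\big|\bar\partial(u\circ\omega_{j,t}^{-1})\big|^2\le\frac{\varrho^2}{\pi(1-\varrho^2k^2)}\int_{\mathbb D}|\mu|^2|u'|^2. \tag{5.5}
$$
This bounds $\|b\|$, and (2.1) then gives $\|A_{j,t}\|\le\varrho k$.

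Since $\sum_n|e_n'|^2=(1-|z|^2)^{-2}$, the squared column norms of $A_{j,t}$ are bounded by one summable sequence. So are the squared row norms, by symmetry. The entries of $A_{j,1}$ converge to those of $G_\varphi$, because the Beltrami coefficients converge pointwise. Therefore
$$
\sup_{j,t}\|A_{j,t}\|_2<\infty,\qquad\|A_{j,1}-G_\varphi\|_2\to0. \tag{5.6}
$$

We next prove the moment bound. Take the pair of $h$ with $f(0)=0$ and $g(\infty)=\infty$. Let $W_{j,t}$ be the map in (2.2) for $\omega_{j,t}$, with $W_{j,t}(0)=0$ and $W_{j,t}(\xi)=\xi+O(1)$ at infinity. Then $\mathscr I(\varphi_{j,t},h)=s_j(t)+u_j(t,h)$, where
$$
\begin{aligned}
s_j(t)&=-\tfrac c2\log\det(1-A_{j,t}^*A_{j,t})+2\log|\omega_{j,t}'(0)|,\\
u_j(t,h)&=c\log|\det(1-\overline{A_{j,t}}\,G_h)|-2\log|W_{j,t}'(0)|.
\end{aligned}
$$
The deterministic term $s_j(t)$ is uniformly bounded above, by the estimates on $A_{j,t}$ and the Schwarz bound $|\omega_{j,t}'(0)|\le1/r_0$. Proposition 5.2 gives
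$$
E\big[e^{-u_j(t,h)}\big]=e^{s_j(t)}\le C\qquad(|t|\le\varrho).
$$

By [AB60], $W_{j,t}'(0)$ is holomorphic in $t$. The inner welding map of $\varphi_{j,t}$ solves the Beltrami equation with the reflected coefficient. That coefficient is antilinear in $t$ and vanishes on a disc of radius greater than $1$, independent of $t$. So $\overline{A_{j,t}}$ is holomorphic in $t$, in trace norm. It follows that $u_j(\cdot,h)$ is harmonic near $\{|t|\le\varrho\}$. It vanishes at $t=0$.

Let $\mathsf P(\theta)$ be the Poisson kernel of this disc at the point $1$. For real $p$,
$$
p\,u_j(1,h)=\int_0^{2\pi}\big[1+p(\mathsf P(\theta)-1)\big]\,u_j(\varrho e^{i\theta},h)\,\frac{d\theta}{2\pi}.
$$
Since $\frac{\varrho-1}{\varrho+1}\le\mathsf P\le\frac{\varrho+1}{\varrho-1}$, the bracket is a probability density for $-\varepsilon\le p\le1+\varepsilon$. Jensen's inequality yields
$$
\sup_jE\big[e^{-p\,u_j(1,h)}\big]\le C\qquad(-\varepsilon\le p\le1+\varepsilon). \tag{5.7}
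$$

Finally, let $j\to\infty$ with $t=1$. By (5.6), both determinants in (1.2) converge for every $h$, and the trace converges in $L^2(P)$ by Lemma 2.4. The term with $K$ converges because $\omega_{j,1}'(0)$ and $W_{j,1}'(0)$ do. Thus $\mathscr I(\varphi_j,\cdot)\to\mathscr I(\varphi,\cdot)$ in probability, and $s_j(1)$ converges.

By (5.7), the actions converge in $L^2(P)$ and the densities converge in $L^1(P)$. For bounded continuous $\Phi$, we may therefore pass to the limit in $E[\Phi(h\varphi_j)]=E[\Phi\,e^{-\mathscr I(\varphi_j,\cdot)}]$. This identifies the density, and Fatou's lemma gives its moments. ∎

### 5.4 Inversion and pairs of WP maps

*Proof of Theorem 1.1(i).* Left composition by $\psi^{-1}$ equals $\jmath R_\psi\jmath$. By Lemma 2.1 and Proposition 5.3, it sends $P$ to $\rho_\psi(h^{-1})P$. Applying $R_\varphi$ gives the density $\rho_\varphi(h)\rho_\psi(\varphi h^{-1})$. It is well defined and positive almost surely, since all the maps involved preserve null sets.

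For the moments, consider the following relation between probability measures $P$ and $Q$: there are $C$ and $\theta\in(0,1)$ such that
$$
Q(H)\le C\,P(H)^\theta,\qquad P(H)\le C\,Q(H)^\theta\qquad\text{for all events }H.
$$
If $\rho=dQ/dP$ has finite moments of orders $1+\varepsilon$ and $-\varepsilon$, the relation holds by Hölder's inequality. Conversely, taking $H=\{\rho>x\}$ gives $P(\rho>x)\le(C/x)^{1/(1-\theta)}$, and the same bound holds for $Q(1/\rho>x)$. These tails give both moments for some $\varepsilon>0$.

The relation is transitive and is preserved by measurable bijections. It holds for each one-sided composition, and hence for $Q=(T_{\psi,\varphi})_*P$. ∎

## 6 Appendix: finite mass of macroscopic loops

We prove (L3). Put $d=1+\kappa/8$, and let $\mathcal M$ be the $d$-dimensional Minkowski content measure on a loop $\eta$. It is finite, positive on nondegenerate subarcs, and transforms under a conformal map $\phi$ with the factor $|\phi'|^d$. Let $\nu_{z,w}$ be the law of two-sided whole-plane SLE$_\kappa$ from $z$ to $z$ through $w$. By [Zha21, Theorem 4.2],
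$$
M(d\eta)\,\mathcal M(dz)\,\mathcal M(dw)=C\,|z-w|^{2d-4}\,\nu_{z,w}(d\eta)\,d^2z\,d^2w. \tag{6.1}
$$
Under $\nu_{\infty,0}$, parametrize $\eta$ by $\mathcal M$ with $\eta(0)=0$. This process is self-similar of index $1/d$, and $\sup_{|t|\le1}|\eta(t)|$ has all positive moments [Zha19, Proposition 1.1, Lemma 1.7 and the remark following it].

For $w\in\eta$, let $\delta(w)$ be the infimum of $\mathcal M(I)$ over subarcs $I\ni w$ of diameter at least $1/4$. On any subarc $I$ of diameter at least $1/4$ we have $\delta\le\mathcal M(I)$, so $\int_I\delta^{-1}d\mathcal M\ge1$.

A loop of diameter at least $1$ has two subarcs of diameter $1/4$ at distance at least $1/2$ from each other. For such a loop,
$$
1\le\iint_{|z-w|\ge1/2}\frac{\mathcal M(dz)\,\mathcal M(dw)}{\delta(z)\delta(w)}\le\iint_{|z-w|\ge1/2}\frac{\mathcal M(dz)\,\mathcal M(dw)}{\delta(w)^2}.
$$
By (6.1), it suffices to bound $\nu_{z,w}[\delta(w)^{-2}]$ uniformly for $z,w\in\overline B(0,3)$ with $|z-w|\ge1/2$.

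The map $\xi\mapsto(\xi-w)/(\xi-z)$ sends $\nu_{z,w}$ to $\nu_{\infty,0}$. Its derivative is uniformly bounded on $\overline B(w,1/8)$, and its modulus is at least $1/49$ on the boundary of that disc. Every arc in the definition of $\delta(w)$ reaches this boundary. Hence $\delta(w)$ is at least a constant times $\mathsf t=\inf\{|t|:|\eta(t)|\ge1/49\}$, computed for the image curve. By self-similarity,
$$
\nu_{\infty,0}(\mathsf t\le x)=\nu_{\infty,0}\Big(\sup_{|t|\le1}|\eta(t)|\ge x^{-1/d}/49\Big).
$$
This decays faster than any power of $x$ as $x\downarrow0$. So $\mathsf t^{-2}$ is integrable, which proves (L3). ∎

## References

- [AB60] L. Ahlfors and L. Bers, Riemann's mapping theorem for variable metrics, *Ann. of Math.* 72 (1960).
- [BA56] A. Beurling and L. Ahlfors, The boundary correspondence under quasiconformal mappings, *Acta Math.* 96 (1956).
- [BJ24] G. Baverez and A. Jego, The CFT of SLE loop measures and the Kontsevich–Suhov conjecture, arXiv:2407.09080.
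- [BJ25] G. Baverez and A. Jego, Conformal welding and the matter–Liouville–ghost factorisation, arXiv:2502.17076.
- [Cai26] C. Cai, Closed response calculus for SLE weldings and Weil–Petersson Kähler geometry, arXiv:2609.29195.
- [CHY26] G. Cho, V. O. Healey and J. Yum, Relative entropy and Kähler geometry of SLE weldings, arXiv:2611.35216.
- [Fan26] S. Fan, Cameron–Martin theorem for SLE welding measures, arXiv:2611.24875.
- [FS25] S. Fan and J. Sung, Quasi-invariance for SLE welding measures, preprint (2025).
- [GQW24] M. Gordina, W. Qian and Y. Wang, Infinitesimal conformal restriction and unitarizing measures for Virasoro algebra, arXiv:2407.09426.
- [JS00] P. Jones and S. Smirnov, Removability theorems for Sobolev functions and quasiconformal maps, *Ark. Mat.* 38 (2000).
- [KMS22] K. Kavvadias, J. Miller and L. Schoug, Conformal removability of SLE$_4$, preprint (2022).
- [NS95] S. Nag and D. Sullivan, Teichmüller theory and the universal period mapping via quantum calculus and the $H^{1/2}$ space on the circle, *Osaka J. Math.* 32 (1995).
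- [Pom75] Ch. Pommerenke, *Univalent Functions*, Vandenhoeck & Ruprecht, 1975.
- [RS05] S. Rohde and O. Schramm, Basic properties of SLE, *Ann. of Math.* 161 (2005).
- [Seg81] G. Segal, Unitary representations of some infinite dimensional groups, *Comm. Math. Phys.* 80 (1981).
- [She18] Y. Shen, Weil–Petersson Teichmüller space, *Amer. J. Math.* 140 (2018).
- [TT06] L. Takhtajan and L.-P. Teo, Weil–Petersson metric on the universal Teichmüller space, *Mem. Amer. Math. Soc.* 183 (2006).
- [Zha19] D. Zhan, Optimal Hölder continuity and dimension properties for SLE with Minkowski content parametrization, *Probab. Theory Related Fields* 175 (2019); arXiv:1706.05603.
- [Zha21] D. Zhan, SLE loop measures, *Probab. Theory Related Fields* 179 (2021); arXiv:1702.08026.
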